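\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\EM}{\mathbf{K}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }

\begin{document}

\begin{center}
{\large\bf The Number of Simplices Needed to Span a Submanifold of $\RR^d$\\ Has No Computable Bound}\\[\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[\baselineskip]
{\bf ABSTRACT}
\end{center}

Let $M$ be a closed triangulated $k$-manifold with $n$ simplices, embedded in $\RR^d$ with codimension $q=d-k$. Hass and Lagarias asked how many simplices an embedded $(k+1)$-manifold with boundary $M$ must have. For polygons in $\RR^3$ they showed that the answer is of order $n^2$. We show that in higher dimensions no computable function of $n$ suffices, even when the vertices of $M$ have bounded degree. For oriented spanning manifolds this holds whenever $q\ge4$ and $k\ge 4q+18$. The condition on $q$ is sharp, since we obtain a computable bound for $q\le3$ and every $k$. Without the requirement of orientability, there is no computable bound when $q\ge3$ is odd and $k\ge4q-3$, for example for $9$-manifolds in $\RR^{12}$. In both ranges it is undecidable whether a submanifold of $\RR^d$ has a Seifert manifold at all, in the smooth, PL or topological category. Indeed, for each recursively enumerable set there is a computable sequence of embeddings of one fixed manifold, in which the embeddings that bound are exactly those indexed by that set.

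\section{Introduction}

Hass and Lagarias \cite{HL} proved a discrete isoperimetric inequality: an embedded polygon with $n$ edges in $\RR^3$ bounds an embedded oriented surface made of at most $7n^2$ triangles, and the exponent $2$ cannot be lowered. They obtained quadratic or linear bounds for polygons in every $\RR^d$, and at the end of their introduction they posed the corresponding problem for submanifolds of dimension $k\ge2$. That problem is the subject of this paper.

Let $M\subset\RR^d$ be a closed, connected, locally flat PL $k$-manifold, triangulated by linear simplices, and put $q=d-k$. The {\em size} of a triangulated manifold is its number of top-dimensional simplices. Its {\em degree} is the largest number of these that meet at a vertex. A {\em spanning manifold}, or Seifert manifold, for $M$ is a compact, locally flat, linearly triangulated PL $(k+1)$-manifold $W\subset\RR^d$ whose boundary is a subdivision of $M$. Neither the topological type nor the degree of $W$ is restricted. The problem has two versions.

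\smallskip
(1) Both $M$ and $W$ are oriented.

(2) No condition of orientability is imposed.
\smallskip

\noindent Consider all $M$ of size at most $n$ and degree at most $\Delta$ that have a spanning manifold. Let $F^{\rm or}_{k,d,\Delta}(n)$ in version (1), and $F_{k,d,\Delta}(n)$ in version (2), be the least $t$ such that each of them has one of size at most $t$. These numbers are finite (see \S2). A discrete isoperimetric inequality is an upper bound for them.

In low codimension such an inequality exists.

\begin{theorem}\label{upper}
Let $q\le3$. For each $k$ there is an algorithm that decides whether an oriented $M\subset\RR^{k+q}$ with rational vertices has an oriented spanning manifold. For each $k$ and $\Delta$, the function $F^{\rm or}_{k,k+q,\Delta}$ has a computable upper bound.
\end{theorem}

Our main result is that this fails in every higher codimension.

\begin{theorem}\label{main}
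If $q\ge4$ and $k\ge4q+18$, then for all sufficiently large $\Delta$ the function $F^{\rm or}_{k,k+q,\Delta}$ has no computable upper bound. If $q\ge3$ is odd and $k\ge4q-3$, then the same is true of $F_{k,k+q,\Delta}$.
\end{theorem}

We deduce this from two constructions, which show that the existence of a spanning manifold is undecidable. Call a sequence $M_1,M_2,\dots$ of triangulated submanifolds of $\RR^d$ an {\em explicit family} if the $M_\nu$ have rational vertices, can be computed from $\nu$, have size $O(\nu)$ and bounded degree, and are obtained by triangulating smooth embeddings of a single closed connected manifold.

\begin{theorem}\label{oriented}
Let $q\ge4$ and $k\ge4q+18$, and let $\sA$ be a recursively enumerable set of positive integers. There is an explicit family of oriented $k$-manifolds $M_\nu\subset\RR^{k+q}$ with the following properties.

{\rm (a)} If $\nu\in\sA$, then $M_\nu$ has an oriented spanning manifold.

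{\rm (b)} If $\nu\notin\sA$, then $M_\nu$ is not the boundary of any compact orientable topological manifold embedded in $\RR^{k+q}$, tamely or wildly.
\end{theorem}

\begin{theorem}\label{unoriented}
Let $q\ge3$ be odd and $k\ge4q-3$. Then the conclusion of Theorem~\ref{oriented} holds with the words ``oriented'' and ``orientable'' deleted.
\end{theorem}

In case (a) the underlying smooth submanifold bounds a smooth submanifold, so undecidability holds in all three categories. The difficulty comes entirely from the requirement that $W$ be embedded in $\RR^d$: every $M_\nu$ bounds an immersed manifold in $\RR^d$, and an embedded one in $\RR^{d+1}$.

Earlier existence results for Seifert manifolds concern codimension two, where an oriented submanifold always has one (Erle \cite{Er}), and dimensions $k\le4$ (Biasi \cite{Bi}). If the embedding is ignored, a very strong isoperimetric inequality holds. Manin and Weinberger \cite{MW2}, following \cite{CDMW}, showed that a null-bordant PL manifold of size $n$ and bounded degree bounds a manifold of size $O(n^{1+\epsilon})$. Large lower bounds were known when the topological type of $W$ is prescribed. Spanning disks of unknotted polygons can be exponentially large \cite{HST}, and Nabutovsky and Weinberger \cite{NW} showed that triviality of high-dimensional knots of codimension two is undecidable. Their result comes from the fundamental group of the complement. Here $W$ is arbitrary and the complements are simply connected.

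Our source of undecidability is Hilbert's tenth problem. The encoding of quadratic equations by Whitehead products is taken from \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW}, who used it for the extension problem for maps. Manin and Weinberger \cite{MW1} used the square of an Euler class to prove undecidability of immersibility, and our second construction has a similar source of equations. The passage from undecidability to the absence of a computable bound follows Nabutovsky \cite{Na}.

By Thom's construction \cite{Th}, a spanning manifold corresponds to a map from $\RR^d\setminus M$ to a Thom space. The results of \cite{CKMVW} do not apply to this directly, because the domain is not ours to choose and the map is constrained along $M$. In the oriented case, Alexander duality determines the pullbacks of all the products of the Thom class with Pontryagin classes. We use this rigidity to supply the {\em constants} of a Diophantine system. The {\em variables} come from adding closed components to $W$ in the oriented case, and from turning the collar of $W$ around $M$ in the unoriented case. The {\em equations} are imposed by further pieces of $M$, placed along spheres in the complement.

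In \S2 we prove Theorem~\ref{upper}. In \S3 we give the geometric construction common to Theorems~\ref{oriented} and~\ref{unoriented}, and in \S4 we prove these theorems. Theorem~\ref{main} is deduced in \S5. Throughout, $c=q-1$ denotes the codimension of $W$.

\section{Upper Bound}

\pf{Proof of Theorem~\ref{upper}}
We begin with the decision problem. For $q=1$ the bounded region enclosed by $M$ spans it, and for $q=2$ there is always a Seifert hypersurface. Let $q=3$. We use block bundles \cite{RS}, together with Wall's theorem that block bundles of rank two are equivalent to vector bundles \cite{Wa2}.

Let $\zeta$ be the normal block bundle of $M$, with sphere bundle $S(\zeta)$. Let $u\in H^2(S(\zeta);\ZZ)$ be the restriction of the class that measures linking number with $M$. For an oriented plane bundle $\eta$ over $M$, let $\sigma_\eta\in H^2(S(\eta\oplus\RR);\ZZ)$ be the class dual to the section given by the summand $\RR$. We claim that $M$ has an oriented spanning manifold if and only if
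\begin{equation}\label{pair}
(\zeta,u)\cong(\eta\oplus\RR,\sigma_\eta)\quad\mbox{for some }\eta .
\end{equation}
Given $W$, take $\eta$ to be its normal bundle restricted to $M$. The linking class is dual to $W$, so (\ref{pair}) holds. Conversely, given (\ref{pair}), the collapse map of the section is a map $S(\zeta)\to MSO(2)=K(\ZZ,2)$ that classifies $u$. It therefore extends over the exterior of $M$ in $S^d$. PL transversality then gives $W$, which we move off the point at infinity.

Integrating $\sigma_\eta^2$ over the fibre gives the Euler class of $\eta$. So there is only one candidate for $\eta$, and it can be computed from $u$. It remains to decide whether two given pairs are isomorphic.

Pairs consisting of an oriented rank three block bundle, and a class on its sphere bundle that has value $1$ on the fibre, have a classifying space. It fibres over $BS\widetilde{PL}(3)$, and the fibre is the space of degree one maps $S^2\to K(\ZZ,2)$, which is a $K(\ZZ,2)$. The base is simply connected, and its homotopy groups are finitely generated because $G(3)/\widetilde{PL}(3)\simeq G/PL$ \cite{RS}. Hence pairs over $k$-complexes are classified by homotopy classes of maps to some finite simply connected complex. This complex and its universal pair are fixed finite data, which we build into the algorithm. Simplicial classifying maps for our two pairs are found by searching through subdivisions, simplicial maps and simplicial isomorphisms. Filakovsk\'y and Vok\v r\'inek \cite{FV} give an algorithm that decides whether two simplicial maps to a finite simply connected complex are homotopic. This decides (\ref{pair}).

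We now bound the size of $W$. Place $M$ in the interior of a large $d$-simplex. Cut this simplex by $O(n)$ hyperplanes that define the simplices of $M$, and subdivide barycentrically. The result is a triangulation of polynomial size in which a subdivision of $M$ is a subcomplex. Call this abstract pair of complexes a {\em type} of $M$. A spanning manifold can be moved into the large simplex, where it is a subcomplex of a further subdivision. It then transfers, with the same size, to every $M$ of the same type. In particular $F^{\rm or}_{k,d,\Delta}(n)$ and $F_{k,d,\Delta}(n)$ are always finite.

Vertex stars with at most $\Delta$ top simplices likewise have finitely many types. Given the finite list of the flat ones, the condition that a complex of degree at most $\Delta$ be a locally flat manifold is a first-order condition on its coordinates. By Tarski's decision procedure \cite{Ta} we can therefore list the types that occur for a given $n$. For each of them we decide whether an oriented spanning manifold exists. If so, we search through subdivisions until we find one, together with simplicial isomorphisms that certify its local flatness. The largest size found is the required bound.
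\qed

\section{Submanifolds that Impose Relations}

Let $c\ge2$. Let $T$ denote the Thom space $MSO(c)$ in the oriented version of the problem and $MO(c)$ in the unoriented version, with base point $*$. We work with smooth manifolds, rounding corners as needed, and triangulate at the end.

We use three standard facts about a compact $n$-manifold $Z$ built from handles of index at most $h$, where $n\ge2h+2$. They follow by shrinking $Z$ towards its $h$-dimensional spine and using general position, together with Hirsch's immersion theorem \cite{Hi} for the first.

\smallskip
(G1) If $Z$ is parallelizable, then it embeds in $\RR^n$.

(G2) If $Z\subset\RR^n$, and $\Omega\subset\RR^n$ is open and connected, then every map $Z\to\Omega$ is homotopic in $\Omega$ to the restriction of a diffeomorphism of $\RR^n$.

(G3) If $Z\subset\Omega$, then the inclusion $\Omega\setminus Z\to\Omega$ is $(n-h-1)$-connected.

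\paragraph{The data.}
Let $K$ be a finite complex of dimension $h$, with a vector bundle $\xi$ of rank $c$. In the oriented version we assume that $K$ is connected and $\xi$ is oriented. Let $\Sigma$ be the sphere bundle of $\RR\oplus\xi$, let $K^-\subset\Sigma$ be the section $(-1,0)$, and put
$$X=\Sigma\cup{\rm cone}(K^-).$$
Collapsing the cone gives a homotopy equivalence from $X$ to the Thom space of $\xi$. The reduced cohomology of $X$ is $H^*(\Sigma,K^-)$, which injects into $H^*(\Sigma)$. We write $\sigma_0$ for the Thom class on $\Sigma$, with twisted coefficients if $\xi$ is not oriented.

A sphere $S\subset K$ of dimension $a$, over which $\xi$ is trivialized, determines an element $\langle S\rangle\in\pi_{a+c}(X)$. It is the class of the map
\begin{equation}\label{spun}
\partial(D^{a+1}\times D^c)=(S\times D^c)\cup(D^{a+1}\times S^{c-1})\longrightarrow (S\times S^c)\cup{\rm cone}(S)
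\end{equation}
that collapses $S^{c-1}$ to the point $(-1,0)$ of $S^c$. Its Hurewicz image is the class of $S\times S^c$.

Next let $\Lambda$ be a finite wedge of spheres, of dimensions between $2$ and $s$, and let $y:\Lambda\to X$ be a map. Call an element of $\pi_m(\Lambda)$ {\em basic} if it is the inclusion of one of the spheres, or the Whitehead product of two different such inclusions. We are given nonzero integer combinations $w_1,\dots,w_L\in\pi_m(\Lambda)$ of basic elements, which we call the {\em relations}. The last one has the form $w_L=w'+\nu w''$, where $\nu\ge1$ is a parameter. Nothing else depends on $\nu$. We assume that
\begin{equation}\label{dims}
k>2h,\qquad k>m,\qquad k>h+s,\qquad d=k+c+1\ge2s+4 .
\end{equation}

\paragraph{The construction.} We build $M_\nu$ in three steps.

\medskip
(1) {\em A manifold whose complement receives $X$.} Since $k>2h$, there is a compact $k$-manifold $Q$ with handles of index at most $h$, and a homotopy equivalence $j:K\to{\rm int}\,Q$, such that $TQ\oplus\xi$ is stably trivial \cite{Wa1}. Here $\xi$ is transported to $Q$ by $j$. Put
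$$V=Q\times[0,1],\qquad V^+=Q^+\times[-1,2],$$
where $Q^+$ is $Q$ with an outer collar. Let $N$ be the disk bundle of radius $3$ of $\xi$ over $V^+$. It is a parallelizable $d$-manifold, and by (G1) we embed it in $\RR^d$, together with an outer collar $\partial N\times[0,1]$ that we call the {\em shell}. Put
$$M_0=\partial V,\qquad C_0=\RR^d\setminus M_0 .$$
Choose a smooth function $\tau:V^+\to[-3,1]$ that equals $-3$ on $\partial V^+$, has $0$ as a regular value, and satisfies $V=\{\tau\ge0\}$. We write points of $N$ as $(v,w)$, with $v\in V^+$ and $w$ in the fibre over $v$. Then $(\tau,w)$ are normal coordinates for $M_0$.

Regard $j$ as a map $K\to Q\times\{0\}\subset M_0$. We define a piecewise smooth map $\rho:X\to C_0$. It sends $\Sigma$ to the normal sphere bundle of small radius over $j(K)$, so that $K^-$ lies on the side facing away from $V$. On the cone, it moves $K^-$ straight down to $Q\times\{-1\}$, then straight across the shell, and then contracts it outside $N$ and the shell. The last step is possible by (G3).

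The collapse map $f_0:C_0\to T$ of $V$ sends $(v,w)$ to the image of $w/\tau(v)$ in the universal unit disk bundle if $|w|<\tau(v)$, and sends all other points to $*$. The composite $f_0\rho$ is homotopic to the map of Thom spaces induced by the classifying map of $\xi$.

\medskip
(2) {\em Spheres representing the relations.} Let $J_0\subset\RR^{d-2}$ be a boundary connected sum of standard thickened spheres $S^a\times D^{d-2-a}$, one for each sphere of $\Lambda$. Thus $J_0\simeq\Lambda$. Each basic element is represented by an embedded sphere in ${\rm int}\,J_0$ with trivial normal bundle. For an inclusion, take the core sphere. For a Whitehead product, remove an open disk from the hypersurface $S^a\times S^b\subset\RR^{m+2}\subset\RR^{d-2}$, move a tubular neighborhood of what remains into $J_0$ by (G2), and take the boundary of the removed disk.

Put $J=J_0\times[0,1]$. For each term of each relation, counted with multiplicity, place a suitably oriented copy of the corresponding sphere at its own level in $J$, using consecutive levels for the terms of one relation. Framed connected sums between consecutive levels give disjoint framed $m$-spheres $S_1,\dots,S_L\subset J$ that represent $w_1,\dots,w_L$. Using the framings, thicken them to disjoint manifolds
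$$R_l=S_l\times D^{k+1-m}\subset J .$$
We make the dependence on $\nu$ periodic. For $\nu=1$, let the terms of $w''$ occupy a slab $J_0\times[t_0,t_1]$. A connecting tube enters through one wall of the slab and leaves through the other, vertically and with the same position and framing, and is capped off just outside. For general $\nu$, we fill the slab with $\nu$ copies of this picture, each compressed affinely by the factor $1/\nu$.

Let $P$ be the union of $\rho(X)$ and the normal disks bounded by the fibres of $\Sigma$. It has dimension at most $h+c+1<d-s$, so the map $\rho y:\Lambda\to C_0$ can be pushed off $P$. Apply (G2) to $J\times[-1,1]\subset\RR^d$, and move everything in step (1) by the inverse of the resulting diffeomorphism. We may then assume that
$$J\times[-1,1]\subset C_0\setminus P,$$
and that this inclusion is homotopic in $C_0$ to $\rho y$. We place the $R_l$ in $J\times\{0\}$. They are disjoint from $M_0$, although they may cross the interior of $V$.

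\medskip
(3) {\em Connecting the pieces.} Let $M'=M_0\cup\partial R_1\cup\dots\cup\partial R_L$. Join its components in a tree by thin $1$-handles $[0,1]\times D^k$ that meet $M'$ only at their feet. They leave $V$ and the $R_l$ in the outward direction, and respect orientations in the oriented version. We choose them independently of $\nu$, missing $P$, missing the block $B=J_0\times[t_0,t_1]\times[-1,1]$, and missing one sphere $S_l'=S_l\times\{\rm point\}$ in each $\partial R_l$. Let $M_\nu$ be the resulting connected sum, and put $C=\RR^d\setminus M_\nu$. Since $\partial R_l\cong S^m\times S^{k-m}$, the diffeomorphism type of $M_\nu$ does not depend on $\nu$.

\medskip
The map $\rho$ takes values in $C$, and the radius of $\Sigma$ can be made arbitrarily small by a homotopy in $C$. We regard each relation as an element of $\pi_m(X)$, by way of $y$. The next two lemmas give the two properties for which $M_\nu$ was designed.

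\begin{lemma}\label{near}
For every open set $O\supset M_\nu$, each class $\rho_*w_l\in\pi_m(C)$ is represented by a sphere in $O\setminus M_\nu$.
\end{lemma}
\pf{Proof}
Put $C'=\RR^d\setminus M'$. The inclusion of $J\times\{1\}$ and the map $\rho y$ both miss $Z=J\times[-1,\frac12]$, and they are homotopic in $C_0$. Since $s<d-s-1$, fact (G3) shows that they are homotopic in $C_0\setminus Z\subset C'$. Hence the spheres $S_l'\times\{t\}$, for $0<t\le1$, represent $\rho_*w_l$ in $C'$. For small $t$ they lie in $O$ and miss the $1$-handles. Removing the solid $1$-handles from $C'$ does not change $\pi_m$, because $m\le d-3$, and what remains is contained in $C$.
\qed

\begin{lemma}\label{span}
Let $f:C_0\to T$ take values in the Thom space over a finite Grassmannian, and equal $*$ outside a bounded set. Suppose that near $M_0$ it is transverse to the zero section, and that the preimage there is an open collar on $M_0$ which agrees with $V$ near the feet of the $1$-handles. If $f_*\rho_*w_l=0$ for all $l$, then $M_\nu$ bounds a compact smooth submanifold of $\RR^d$, oriented in the oriented version.
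\end{lemma}
\pf{Proof}
The restriction of $f$ to each $R_l$ is null-homotopic. By a homotopy with compact support in $C_0$, we make $f$ equal to $*$ near every $R_l$ and transverse to the zero section everywhere. The preimage of the zero section, together with $M_0$, is then a compact manifold $W_0$ that has boundary $M_0$ and misses the $R_l$. So $W'=W_0\cup R_1\cup\dots\cup R_L$ is embedded and has boundary $M'$.

At their feet the $1$-handles point away from $W'$. Since $c\ge2$, an isotopy fixed near $M'$ moves the interior of $W'$ off their core arcs. We now add sufficiently thin $1$-handles to $W'$. This gives an embedded manifold whose boundary is isotopic to $M_\nu$.
\qed

\paragraph{Triangulation.}
Whitehead's triangulation and approximation theorems \cite{Mu} give a piecewise smooth homeomorphism of $\RR^d$, supported near $M_1$, that carries a polyhedron with rational vertices onto $M_1$. The manifold $M_1$ is a product near the two walls $t=t_0$ and $t=t_1$ of the block $B$, with the same cross-section at both. By triangulating this cross-section first, we arrange that the homeomorphism preserves $B$, and that both it and the triangulation agree on the two walls under translation.

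Replacing the contents of $B$ by $\nu$ compressed copies now triangulates $M_\nu$. These triangulations are computable from $\nu$, have size $O(\nu)$ and have bounded degree, so they form an explicit family. We use the same name $M_\nu$ for them. By the existence and uniqueness of smooth triangulations, if the smooth $M_\nu$ bounds a smooth submanifold, then the triangulated $M_\nu$ has a spanning manifold.

\medskip\noindent{\bf Remark.}
The union of $V$, the $R_l$ and the $1$-handles is an immersed manifold with boundary $M_\nu$. Pushing the interior of $V$ into a new coordinate direction embeds it in $\RR^{d+1}$.

\section{Lower Bound Constructions}

In both constructions an integer solution of a system of equations produces a spanning manifold, while a spanning manifold produces only a solution with bounded denominators. The first lemma closes this gap.

\begin{lemma}\label{dioph}
Let $\sA$ be recursively enumerable and let $D\ge1$ be an integer. There are finitely many integer bilinear forms $b(x,x')=\sum_{i,j=0}^r b_{ij}x_ix_j'$ such that the system
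\begin{equation}\label{system}
x_0=1,\qquad x_1=\nu,\qquad b(x,x)=0\ \mbox{ for each form } b
\end{equation}
has a solution in $\ZZ$ if $\nu\in\sA$, and has no solution in $\frac1D\ZZ$ if $\nu\notin\sA$.
\end{lemma}
\pf{Proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an integer polynomial $G(\nu,z_1,\dots,z_e)$ that has an integer zero $z$ exactly when $\nu\in\sA$. Introduce a variable for each monomial in $\nu,z_1,\dots,z_e$ of degree at most $\max(D,\deg G)$, with $x_0$ for $1$ and $x_1$ for $\nu$. Impose the equation $x_ix_j=x_0x_l$ whenever the corresponding identity of monomials holds. The equation $G=0$ becomes linear in the $x_i$, and we multiply it by $x_0$.

An integer zero of $G$ gives an integer solution of this system. Conversely, a solution in $\frac1D\ZZ$ gives a rational zero of $G$ with $z_i^D\in\frac1D\ZZ$ for each $i$. If $z_i$ were not an integer, then $z_i^D$ would have denominator at least $2^D>D$.
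\qed

The oriented construction needs two lemmas from rational homotopy theory. We use the following facts from \cite[\S21 and \S24]{FHT}. A simply connected suspension is rationally a wedge of spheres. Its rational Hurewicz map is therefore onto, and its rational homotopy Lie algebra is free. A graded subalgebra of a connected free graded Lie algebra over $\QQ$ is free.

\begin{lemma}\label{spherical}
Let $c\ge3$, and let $U$ be the Thom class of $MSO(c)$. For each $j\ge0$ there is $\beta_j\in\pi_{c+4j}(MSO(c))$ with $\langle Up_1^j,\beta_j\rangle\ne0$.
\end{lemma}
\pf{Proof}
Let $\Pi$ be the product of the spaces $K(\QQ,4i)$ for $1\le i\le(c-1)/2$. The Thom class and the Pontryagin classes define a map $MSO(c)\to K(\QQ,c)\wedge\Pi_+$. The ring $H^*(BSO(c);\QQ)$ is polynomial on these Pontryagin classes, together with the Euler class $e$ if $c$ is even, and $U^{i+1}=Ue^i$. So this map is a rational equivalence. Since $c\ge3$, the class $p_1$ is among the generators. The class corresponding to $Up_1^j$ remains nonzero on the suspension $S^c\wedge\Pi_+$, and so it is nonzero on some sphere.
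\qed

We take $\beta_0$ to be the class of a fibre. To treat spanning manifolds that have no normal vector bundle, we replace the Thom space by a simpler space. Write $\EM_n=K(\ZZ,n)$, with fundamental class $\iota_n$, and put
$$Y=(\EM_c\times\EM_4)/(*\times\EM_4),\qquad a_j=\iota_c\,\iota_4^{\,j}\in H^{c+4j}(Y;\ZZ).$$
The space $Y$ is $(c-1)$-connected and its homotopy groups are finitely generated. The group $\pi_c(Y)$ is generated by an element $\gamma$ with $\langle a_0,\gamma\rangle=1$.

\begin{lemma}\label{lie}
{\rm (i)} The Whitehead product
$$\pi_{2c+7}(Y)\otimes\pi_{2c+11}(Y)\otimes\QQ\longrightarrow\pi_{4c+17}(Y)\otimes\QQ$$
is injective.

{\rm (ii)} For $j=2,3$ there is a homomorphism $\phi_j:\pi_{2c+4j-1}(Y)\to\QQ$ such that $\phi_j[z,\gamma]=\langle a_j,z\rangle$ for all $z\in\pi_{c+4j}(Y)$.
\end{lemma}
\pf{Proof}
(i) The space $Y$ is the homotopy pushout of $\EM_c\times\EM_4\leftarrow\EM_4\to*$, and it projects to $\EM_c$. Taking homotopy fibres over a fixed base preserves homotopy pushouts \cite{Pu}. So the fibre of $Y\to\EM_c$ is the homotopy pushout of the projections
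$$\EM_4\leftarrow\Omega\EM_c\times\EM_4\to\Omega\EM_c .$$
This is the join $\Omega\EM_c*\EM_4$, which is a suspension. Above dimension $c$ it has the same homotopy groups as $Y$.

In its free rational homotopy Lie algebra, consider the subalgebra generated by $E=\pi_{2c+7}\otimes\QQ$ and $E'=\pi_{2c+11}\otimes\QQ$. This subalgebra is free. Its brackets have dimension at least $4c+13>2c+11$, so $E\oplus E'$ is a minimal generating space, and hence a free one. In the free Lie algebra on $E\oplus E'$ the bracket is injective on $E\otimes E'$, as one sees in the tensor algebra.

(ii) It is enough to show that $[z,\gamma]=0$ implies $\langle a_j,z\rangle=0$. For then the formula defines $\phi_j$ on a subgroup, and it extends because $\QQ$ is divisible. If $[z,\gamma]=0$, then $z\vee\gamma$ extends to a map $S^{c+4j}\times S^c\to Y$. On the fundamental class, $a_0a_j$ takes the value $\pm\langle a_j,z\rangle$. But $a_0a_j=a_1a_{j-1}$, and $a_1$ pulls back to zero, since the product of spheres has no cohomology in degree $c+4$.
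\qed

Finally, the rational class $p_1$ is defined for topological manifolds and comes from $H^4(BTOP;\QQ)$ \cite{KS}. Since $BTOP$ has finite type, we can fix an integer $\kappa\ge1$ such that $\kappa p_1$ always comes from an integral class.

\pf{Proof of Theorem~\ref{oriented}}
Here $c\ge3$, $k\ge4c+22$ and $T=MSO(c)$. Put
$$A_j=\kappa^j\langle Up_1^j,\beta_j\rangle\ne0\qquad(j=2,3).$$
The image of $\phi_2$ is finitely generated, so it lies in $(A_2/D)\ZZ$ for some integer $D\ge1$. Take the forms $b$ that Lemma~\ref{dioph} gives for this $D$.

Let $K_0$ be the $12$-skeleton of $BSO(c)$, and put
$$K=K_0\vee\bigvee_{i=1}^r\left(S_i^{c+7}\vee S_i^{c+11}\right).$$
Let $\xi$ be the universal bundle on $K_0$ and trivial on the spheres. The Thom space over $K_0$ is the $(c+12)$-skeleton of $T$. So $\beta_0,\beta_2,\beta_3$ lift to the part of $X$ over $K_0$, and we use the same names for the lifts. With the notation of (\ref{spun}), define for $1\le i\le r$
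\begin{align*}
y_0&=[\beta_2,\beta_0],& y_i&=\langle S_i^{c+7}\rangle &&\mbox{in }\pi_{2c+7}(X),\\
y_0'&=[\beta_3,\beta_0],& y_i'&=\langle S_i^{c+11}\rangle &&\mbox{in }\pi_{2c+11}(X).
\end{align*}
The wedge $\Lambda$ has one sphere for each of these $2r+2$ elements. The relations are
\begin{equation}\label{relations}
\sum_{i,j}b_{ij}[y_i,y_j']\ \ \mbox{(each $b$)},\qquad
[y_i,y_0']-[y_0,y_i']\ \ (1\le i\le r),\qquad
[y_1,y_0']-\nu[y_0,y_0'] .
\end{equation}
We have $h=c+11$, $s=2c+11$ and $m=4c+17$, so (\ref{dims}) holds. Let $M_\nu$ be the family constructed in \S3.

\medskip
(a) Let $\nu\in\sA$, and let $x$ be an integer solution of (\ref{system}). Choose a pointed map $g:K\to\Omega T$ that is constant on $K_0$, and whose restrictions to $S_i^{c+7}$ and $S_i^{c+11}$ are adjoint to $x_i\beta_2$ and $x_i\beta_3$. Transport $g$ to $N$ by a homotopy inverse of $j$. Define $f:C_0\to T$ to be $f_0$ on $N\setminus M_0$, to be
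$$f(z,t)=g(z)(t)\quad\mbox{on the shell }\partial N\times[0,1],$$
and to be $*$ elsewhere. Geometrically, we have added to $V$ a closed manifold lying in the shell.

Over $K_0$ the map $f\rho$ is homotopic to $f_0\rho$, so it sends $y_0$ to $[\beta_2,\beta_0]$. Now compose $f\rho$ with the map (\ref{spun}) for $S=S_i^{c+7}$. On $S\times D^c$ we obtain the projection to $D^c$ followed by $\beta_0$. On $D^{c+8}\times S^{c-1}$ we obtain the projection to $D^{c+8}$ followed by the adjoint of $g|_S$, because the cone crosses the shell once. This is the definition of the Whitehead product. The same applies to $S_i^{c+11}$. After absorbing a sign independent of $i$ into the choice of $g$, we have
$$f_*\rho_*y_i=x_i[\beta_2,\beta_0],\qquad f_*\rho_*y_i'=x_i[\beta_3,\beta_0]\qquad(0\le i\le r).$$
By bilinearity, $f\rho$ sends the relations (\ref{relations}) to multiples of $[[\beta_2,\beta_0],[\beta_3,\beta_0]]$. The coefficients are $b(x,x)$, $x_i-x_i$ and $x_1-\nu$, which all vanish. Lemma~\ref{span} now gives an oriented spanning manifold.

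\medskip
(b) Call a space $O\supset M_\nu$ {\em admissible} if $[M_\nu]=0$ in $H_k(O;\ZZ)$ and there is a class $p\in H^4(O;\ZZ)$ with $j^*p=\kappa p_1(\xi)$ in $H^4(K;\QQ)$. A compact orientable topological manifold $W$ with boundary $M_\nu$ is admissible: take $p$ to be an integral lift of $-\kappa p_1(W)$. If $W$ is embedded in $\RR^d$, then it is a retract of an open neighborhood, and this neighborhood is also admissible. So it suffices to prove the following statement.
\begin{equation}\label{claim}
\mbox{If $M_\nu$ lies in an admissible open set $O\subset\RR^d$, then $\nu\in\sA$.}
\end{equation}

The linking class in $H^c(C;\ZZ)$ is dual to a chain in $O$ with boundary $M_\nu$, so it vanishes off the support of that chain. Hence it is represented by a map $u:C\to\EM_c$ that equals $*$ outside a compact subset of $O$. Represent $p$ by a map $O\to\EM_4$. We obtain a continuous map
$$\Phi:C\to Y,\qquad
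\Phi(z)=\begin{cases}(u(z),p(z))&\mbox{if }z\in O,\\ *&\mbox{otherwise.}\end{cases}$$
On $O\setminus M_\nu$ this map factors through $\EM_c\times\EM_4$, and $\pi_m(\EM_c\times\EM_4)=0$. By Lemma~\ref{near}, the map $\Phi\rho$ therefore kills every relation.

We next show that $\Phi$ has no freedom in the constants. Take the radius of $\Sigma$ so small that the normal disks lie in $O$. On $\Sigma$ the class $p$ is then pulled back from $K$. The class $u$ has value $\pm1$ on a fibre, and it vanishes on $K^-$ because $K^-$ is contractible in $C$. So $u=\pm\sigma_0$ on $\Sigma$. It follows that, rationally,
$$\rho^*\Phi^*a_j=\pm\kappa^j\sigma_0\,p_1(\xi)^j .$$
Thus $\Phi_*\rho_*\beta_0=\pm\gamma$, and $\langle a_j,\Phi_*\rho_*\beta_j\rangle=\pm A_j$ for $j=2,3$.

Let $\eta_i$ and $\eta_i'$ be the images of $y_i$ and $y_i'$ under $\Phi\rho$. Lemma~\ref{lie}(ii) gives $\phi_2(\eta_0)=\pm A_2$ and $\phi_3(\eta_0')=\pm A_3$. Put
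$$x_i=\frac{\phi_2(\eta_i)}{\phi_2(\eta_0)}\in\frac1D\ZZ,\qquad
x_i'=\frac{\phi_3(\eta_i')}{\phi_3(\eta_0')}\in\QQ .$$
By Lemma~\ref{lie}(i), an equation $\sum n_{ij}[\eta_i,\eta_j']=0$ implies that $\sum n_{ij}\,\eta_i\otimes\eta_j'=0$ rationally. Applying $\phi_2\otimes\phi_3$ gives $\sum n_{ij}x_ix_j'=0$. Since $x_0=x_0'=1$, the three kinds of relations in (\ref{relations}) yield
$$b(x,x')=0,\qquad x_i=x_i',\qquad x_1=\nu .$$
So $x$ solves (\ref{system}) in $\frac1D\ZZ$, and $\nu\in\sA$ by Lemma~\ref{dioph}.
\qed

The second construction rests on a different principle. The Thom class of a non-orientable $W$ has twisted coefficients and is defined only near $W$, but its square is defined on all of $C$. This lets the collar of $W$ turn around $M$, subject to quadratic equations.

\pf{Proof of Theorem~\ref{unoriented}}
Here $c\ge2$ is even, $k\ge4c+1$ and $T=MO(c)$. Let $U$ be the twisted Thom class and $e$ the twisted Euler class. The reduced rational cohomology of $T$ consists of the multiples of the untwisted integral class $U^2=Ue$ by polynomials in the Pontryagin classes. Since $T$ is simply connected, $\pi_{2c}(T)$ has rank one and is detected modulo torsion by $U^2$. Let $\theta$ be the order of its torsion subgroup, and choose $\alpha\in\pi_{2c}(T)$ with $A=\langle U^2,\alpha\rangle>0$. Take the forms $b$ that Lemma~\ref{dioph} gives for $D=2A$.

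Let $K_0$ be the $2c$-skeleton of $BO(c)$. Following \cite{CKMVW}, form $K_1$ from the wedge $S_0^c\vee\dots\vee S_r^c$ by attaching, for each form $b$, a $2c$-cell along $\sum b_{ij}[S_i^c,S_j^c]$. This complex has two properties. First, a map from the wedge to $S^c$ with degrees $z_i$ extends over $K_1$ if $b(z,z)=0$ for all $b$. Second, if a class in $H^c(K_1;\ZZ)$ has values $z_i$ on the spheres, then its square has value $\pm2b(z,z)$ on the cell corresponding to $b$.

Let $K$ be the disjoint union of $K_0$ and $K_1$, with $\xi$ universal on $K_0$ and trivial on $K_1$. Lift $\alpha$ to the part of $X$ over $K_0$, and put $y_i=\langle S_i^c\rangle\in\pi_{2c}(X)$. The wedge $\Lambda$ has three spheres, mapped by $\alpha$, $y_0$ and $y_1$. The relations are
\begin{equation}\label{relations2}
\theta(y_0-4\alpha),\qquad\theta(y_1-\nu y_0).
\end{equation}
We have $h=s=m=2c$, so (\ref{dims}) holds. Let $M_\nu$ be the family constructed in \S3.

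\medskip
(a) We first make a local model for turning the collar. Let $S^c$ be the unit sphere in $\RR\oplus\RR^c$, with base point $(1,0)$, and let $\psi:S^c\to S^c$ be a smooth pointed map of degree $2$. Let $H_0:S^c\times S^c\to T$ be the collapse map of the graph of $\psi$. The graph has self-intersection number $4$, so $H_0^*U^2$ has value $\pm4$ on the fundamental class.

The restriction of $H_0$ to $S^c\times\{\rm point\}$ is twice the generator of $\pi_c(T)=\ZZ/2$, and so it is null-homotopic. Hence there is a homotopy $H_t$, $0\le t\le1$, such that $H_1(\lambda,\omega)=*$ whenever the first coordinate of $\omega$ is at most $\frac12$. For $\lambda\in S^c$, and for nonzero $\omega\in\RR\oplus\RR^c$ with first coordinate at most $1$, put
$$H(\lambda,\omega)=\begin{cases}
H_0(\lambda,\omega/|\omega|)&\mbox{if }|\omega|\le1,\\
H_{|\omega|-1}(\lambda,\omega/|\omega|)&\mbox{if }1\le|\omega|\le2,\\
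*&\mbox{if }|\omega|\ge2 .
\end{cases}$$
This map is continuous, by the choice of $H_1$.

Now let $\nu\in\sA$, and let $x$ be an integer solution of (\ref{system}). There is a map $K_1\to S^c$ with degrees $Ax_i$. Transport it to a smooth map $g$ on the corresponding component of $V^+$. We take $g$ independent of the coordinate $\tau$ near $M_0$, and equal to the base point near the feet of the $1$-handles. On the corresponding component of $N\setminus M_0$ define
$$f(v,w)=H\big(g(v),(\tau(v),w)\big),$$
and let $f=f_0$ on the rest of $C_0$. Both formulas give $*$ on $\partial N$. Near this component of $M_0$, the map $f$ is transverse to the zero section, and the preimage is the collar in the normal direction $\psi(g(v))$. Near the feet this is the direction of $V$.

Since $y_i$ is homologous to $S_i^c\times S^c$, we have
$$\langle U^2,f_*\rho_*y_i\rangle=4Ax_i,\qquad\langle U^2,f_*\rho_*\alpha\rangle=A,$$
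after changing the sign of all the degrees of $g$ if necessary. So $f\rho$ sends $y_0-4\alpha$ and $y_1-\nu y_0$ to torsion elements, and it kills the relations (\ref{relations2}). Lemma~\ref{span} gives a spanning manifold.

\medskip
(b) In this version, call a space $O\supset M_\nu$ {\em admissible} if the orientation system of $M_\nu$ extends to a local system $\tilde\ZZ$ of infinite cyclic groups on $O$ such that $[M_\nu]=0$ in $H_k(O;\tilde\ZZ)$. Every compact manifold with boundary $M_\nu$ is admissible. As before, it suffices to prove (\ref{claim}).

Choose a twisted chain in $O$ with boundary $M_\nu$, and let $\Gamma$ be its support. It is dual to a class
$$\sigma\in H^c(O\setminus M_\nu,\,O\setminus\Gamma;\,\tilde\ZZ),$$
which has value $\pm1$ on a small sphere linking $M_\nu$. The square $\sigma^2$ has untwisted coefficients. By excision it lies in $H^{2c}(C,C\setminus\Gamma;\ZZ)$, and so it determines a class $\chi\in H^{2c}(C;\ZZ)$ that restricts to $\sigma^2$ on $O\setminus M_\nu$. A square of a class of degree $c$ vanishes on a $2c$-sphere. By Lemma~\ref{near}, $\chi$ therefore vanishes on both relations.

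Take the radius of $\Sigma$ small. After adjusting signs over the two components of $K$, the restriction of $\sigma$ to $\Sigma$ is $\sigma_0+z$, where $z\in H^c(K;\tilde\ZZ)$ is its restriction to $K^-$. Since $K^-$ is contractible in $C$, the class $\chi$ vanishes on $K^-$. Thus
$$z^2=0,\qquad\rho^*\chi=\sigma_0^2+2\sigma_0z .$$
On $K_0$ the class $z$ is rationally a multiple of $e$, and $e^2\ne0$ in $H^{2c}(K_0;\QQ)$. Hence $z$ is rationally zero on $K_0$, and $\langle\chi,\rho_*\alpha\rangle=A$.

On $K_1$ the coefficients are untwisted and $\sigma_0^2=0$. Let $z_i\in\ZZ$ be the value of $z$ on $S_i^c$. Then $\langle\chi,\rho_*y_i\rangle=2z_i$, and $z^2=0$ gives $b(z,z)=0$ for every $b$. The vanishing of $\chi$ on (\ref{relations2}) gives $z_0=2A=D$ and $z_1=\nu z_0$. So the numbers $x_i=z_i/D$ solve (\ref{system}) in $\frac1D\ZZ$, and $\nu\in\sA$ by Lemma~\ref{dioph}.
\qed

\section{Counting Simplices}

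A bound on the size of $W$ reduces the search for $W$ to finitely many complexes. However, in high dimensions one cannot decide which complexes are manifolds. We avoid this difficulty by testing for admissibility, which is a homological condition.

\pf{Proof of Theorem~\ref{main}}
Take $\sA$ recursively enumerable but not recursive. Let $M_\nu$ be the family constructed in the proof of Theorem~\ref{oriented} or Theorem~\ref{unoriented}, according to the version of the problem, and let $\Delta$ be any bound for the degrees of the $M_\nu$. Suppose that the corresponding function $F^{\rm or}_{k,d,\Delta}$ or $F_{k,d,\Delta}$ has a computable upper bound. Given $\nu$, compute $M_\nu$, and let $t$ be the value of this bound at the size of $M_\nu$. Consider the following question.

\begin{quote}
Is there an admissible pure $(k+1)$-complex with at most $t$ top simplices, linearly embedded in $\RR^d$, that contains a subdivision of $M_\nu$ as a subcomplex?
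\end{quote}

This question is decidable. There are finitely many choices of an abstract complex, a subcomplex, and a carrier simplex in $M_\nu$ for each simplex of the subcomplex. For each choice, the existence of a linear realization is a first-order sentence over the reals, which can be decided \cite{Ta}. The carriers determine the maps that the inclusion of $M_\nu$ induces in homology and cohomology. So admissibility is a matter of linear algebra over $\ZZ$. In the oriented version this uses a fixed simplicial approximation to $j$, whose image lies in the part of $M_\nu$ that does not depend on $\nu$. In the unoriented version there are finitely many local systems to try.

If $\nu\in\sA$, then $M_\nu$ has a spanning manifold, hence one of size at most $t$, and the answer is yes. If the answer is yes, then an open regular neighborhood of the complex is admissible, and $\nu\in\sA$ by (\ref{claim}). We have obtained an algorithm for membership in $\sA$, which is a contradiction.
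\qed

\noindent{\bf Remarks.}
(1) For oriented manifolds of bounded degree, Theorems~\ref{upper} and~\ref{main} show that a computable isoperimetric inequality holds in codimension $q$, for all $k$, if and only if $q\le3$. The threshold reflects the fact that $MSO(1)$ and $MSO(2)$ are Eilenberg--MacLane spaces, while $MSO(c)$ has nonzero rational Whitehead products for $c\ge3$.

(2) Several cases remain open. The bound in Theorem~\ref{upper} is not explicit. We have not determined the least $k$ at which noncomputability begins for a given $q$. Our unoriented construction does not apply when $q$ is even, because $MO(q-1)$ is then rationally acyclic.

\end{document}
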